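\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\picost}{\ensuremath{\mathsf{Picost}}}
\newcommand{\ownO}{\mathsf{O}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\with}{\mathbin{\rhd}}
\newcommand{\new}[1]{(\mathsf{new}\,#1)}
\newcommand{\out}[2]{#1!\langle #2\rangle}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\rec}{\mathsf{rec}\,X.\,}
\newcommand{\ite}[3]{\mathsf{if}\;#1\;\mathsf{then}\;#2\;\mathsf{else}\;#3}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
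\newcommand{\cG}{\mathcal{G}}
\newcommand{\rel}[2]{\mathrel{\mathcal{#1}^{#2}}}
\newcommand{\cxt}[1]{\sqsubseteq_{\mathrm{cxt}}^{#1}}
\newcommand{\bis}[1]{\sqsubseteq_{\mathrm{bis}}^{#1}}
\newcommand{\awgt}[1]{\sqsubseteq_{\mathrm{awgt}}^{#1}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\war}[1]{\xRightarrow{#1}}

\begin{document}

\title{Full abstraction for costed computations: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The full abstraction theorem for Hennessy's calculus \picost{} identifies
a contextual preorder, which compares the costs of computations, with an
amortised bisimulation preorder. We show that both of its implications
fail as published.

We correct the definitions and prove the theorem for all sets of
observers, all systems, and all prices and funds. The proof consists of
one lemma and two explicit families of relations. It also yields the
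published statement under the assumptions implicit in the published proof.
\end{abstract}

\keywords{picalculus, cost, amortised bisimulation, full abstraction}

\maketitle

\section{Introduction}

Our aim is to give a short and complete proof of full abstraction for
\picost{} \cite{Hen11}. This is a picalculus in which channels have
prices and every thread $[P]_\oo$ has an owner $\oo$. In a communication,
the owner of the output pays the price of the channel to the owner of the
input.

Fix a set $\ownO$ of owners, the \emph{observers}. The contextual judgement
\[
  (\Gamma\with M)\cxt{n}(\Delta\with N)
\]
says, roughly, that in the presence of any code owned by observers
\begin{enumerate}[(i)]
\item the systems $M$ and $N$, run in the cost environments $\Gamma$ and
$\Delta$, can match each other's behaviour;
\item in doing so, the expenditure on the right never exceeds that on the
left by more than the credit $n$.
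\end{enumerate}
The main theorem of \cite{Hen11}, Theorem~4.19, asserts that this
judgement coincides with a bisimulation preorder.

That assertion is false as printed, so it cannot be proved verbatim. We
give three small counterexamples and make one amendment for each.
\begin{enumerate}[(a)]
\item Observers can communicate with each other on a channel whose price
differs on the two sides. The published bisimulation ignores this, and is
unsound even for a single external observer. We add an action for such
communications.
\item The published bisimulation requires each observer to have equal funds
on the two sides, which makes it incomplete. We drop the requirement.
\item The published barbs may rely on a payment which no observer can
afford. We require the partner in a barb to be an observer. This changes
nothing if some observer has unlimited funds, or if all owners are
observers.
\end{enumerate}
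With these amendments the theorem holds in its original generality
(Theorem~\ref{thm:fa}). We also recover the published characterisation
when the faults behind (a) and (b) are absent
(Corollary~\ref{cor:regular}). For an external observer the whole repair
reduces to one inequality between prices (Corollary~\ref{cor:external}).

The argument in \cite{Hen11} shows that bisimilarity survives extension of
the environment, and then, by induction on the construction of a relation,
that it survives parallel composition. Its converse half needs a
definability theorem, given in outline, and an extrusion lemma, to be
adapted from other calculi. We use none of these results. Instead we list
the reductions of a system placed in a context (Lemma~\ref{lem:int}).
Soundness follows from this list without any analysis of the labelled
actions of a composite system. For completeness we leave extruded names
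restricted and let the context serve them on request. A successful test
restores a context of the same kind, so no restriction ever has to be
removed.

Section~\ref{sec:lang} recalls the language and Section~\ref{sec:lts}
defines the bisimulations. The counterexamples and the proof are in
Section~\ref{sec:cxt}.

\section{The language \picost}\label{sec:lang}

\subsection{Syntax}
Systems and code are given by
\begin{align*}
M,N &::= [T]_\oo \;\bigm|\; M\mid N \;\bigm|\; \new{r{:}k}M \;\bigm|\; 0\\
T,U &::= v?(x).T \;\bigm|\; \out{v}{v'}.T \;\bigm|\; \ite{v=v'}{T}{U}\\
    &\qquad\bigm|\; \new{r{:}k}T \;\bigm|\; T\mid U \;\bigm|\; \rec T
     \;\bigm|\; X \;\bigm|\; \stp
\end{align*}
where $v,v'$ are names or variables and $k\in\mathbb N$. We work under the
hypotheses of the theorem in \cite{Hen11}: values are names, charging is
standard, and types are simple. A simple type $\langle k,0\rangle$ is
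written $k$ and called a \emph{price}. Systems have no free variables, and
a system $[P]_\oo$ is a \emph{thread}. We write $a!$ for $\out aa$, write
$a?$ for $a?(x)$ with $x$ unused, and leave out a final $\stp$.

\subsection{Cost environments}
A \emph{cost environment} $\Gamma$ assigns a price $\Gamma(a)$ to each
member of a finite set $\dom\Gamma$ of \emph{public} names, and funds
$\Gamma(\oo)\in\mathbb N\cup\{\infty\}$ to each owner. The operation
\emph{$\uu$ pays $k$ to $\pp$} is possible when $\Gamma(\uu)\ge k$. It
subtracts $k$ from the funds of $\uu$ and then adds $k$ to those of $\pp$.
The \emph{weight} of a step is the amount paid in it, or $0$ if there is no
payment. This replaces the expenditure record of \cite{Hen11}, whose only
role is to define weights.

\subsection{Reduction semantics}
A \emph{configuration} is a pair $\cC=\Gamma\with M$ in which the free
names of $M$ are public. We write $\cC,b{:}k$ for the result of adding a
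fresh public name $b$ of price $k$. Configurations which we compare have
the same public names, but their prices and funds may differ.

Systems are taken up to $\alpha$-conversion and structural equivalence.
Thus parallel composition is commutative and associative with unit
$0\equiv[\stp]_\oo$, and restrictions on systems may be permuted and their
scopes extended. Every configuration therefore has a \emph{flat form}
$\Gamma\with\new{\Phi}\Pi$, where $\Phi$ is a finite set of priced
\emph{private} names and $\Pi$ is a multiset of threads.

To \emph{fire} the output $[\out ab.P]_\uu$ is to replace it by $[P]_\uu$.
To fire the input $[a?(x).Q]_\pp$ \emph{with $b$} is to replace it by
$[Q\{b/x\}]_\pp$.

\begin{defi}[Reductions]
A reduction $\cC\to_w\cC'$, of weight $w$, is one of the following steps
on a flat form.
\begin{enumerate}[(i)]
\item \emph{Housekeeping.} One thread unfolds a recursion, resolves a
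conditional, passes from $[P\mid Q]_\oo$ to $[P]_\oo\mid[Q]_\oo$, or passes
from $[\new{r{:}k}P]_\oo$ to $\new{r{:}k}[P]_\oo$.
\item \emph{Communication.} An output $[\out ab.P]_\uu$ is fired, an input
$[a?(x).Q]_\pp$ is fired with $b$, and $\uu$ pays the price of $a$ to
$\pp$.\footnote{The printed reduction rule in \cite{Hen11} gives both
continuations to $\pp$. We treat this as a misprint and follow the labelled
rules and the examples of that paper.}
\end{enumerate}
We write $\to^*_w$ for a sequence of reductions of total weight $w$.
\end{defi}

\section{Compositional reasoning}\label{sec:lts}

\subsection{Amortised weighted bisimulations}
Suppose that weighted actions $\ar{\mu}_v$ and weak actions $\war{\mu}_w$
are given.

\begin{defi}[Amortised weighted bisimulations \cite{KA05,Hen11}]
\label{def:bis}
A family of relations $\{\mathcal R^n\mid n\in\mathbb N\}$ is a
\emph{bisimulation} for a set of labels if, for each $\mu$ in that set,
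$\cC\rel Rn\cD$ implies:
\begin{enumerate}[(i)]
\item each $\cC\ar{\mu}_v\cC'$ has an answer $\cD\war{\mu}_w\cD'$ with
$\cC'\rel R{n+v-w}\cD'$;
\item each $\cD\ar{\mu}_w\cD'$ has an answer $\cC\war{\mu}_v\cC'$ with
$\cC'\rel R{n+v-w}\cD'$.
\end{enumerate}
In particular $n+v-w$ must be non-negative.
\end{defi}

In our proofs clause (ii) is obtained from clause (i) by exchanging the two
sides, so we only write out (i).

\subsection{An operational semantics}

\begin{defi}[Actions]\label{def:act}
The $\tau$-actions of $\cC=\Gamma\with\new{\Phi}\Pi$ are its reductions.
Its other actions are as follows. Here $\uu,\pp\in\ownO$, the name $a$ is
public, and $b$ is public except in the third line.
\begin{center}
\begin{tabular}{lll}
label & effect on the system & payment\\ \hline
$(\uu,a?b)$ & fires $[a?(x).Q]_\oo$ with $b$ & $\uu$ pays $\Gamma(a)$ to $\oo$\\
$(a!b,\pp)$ & fires $[\out ab.P]_\oo$ & $\oo$ pays $\Gamma(a)$ to $\pp$\\
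$((b)a!b,\pp)$ & the same, moving $b$ from $\Phi$ to $\Gamma$
   & $\oo$ pays $\Gamma(a)$ to $\pp$\\
$\ext(\uu,k,\pp)$ & none & $\uu$ pays $k$ to $\pp$\\
$\com(\uu,a,b,\pp)$ & none & $\uu$ pays $\Gamma(a)$ to $\pp$
\end{tabular}
\end{center}
An observer may also send a fresh name $b\neq a$. If $\mu$ is $(\uu,a?b)$
or $\com(\uu,a,b,\pp)$, then $\cC\ar{(b:k)\mu}_w\cC'$ means
$(\cC,b{:}k)\ar{\mu}_w\cC'$. We call $(b{:}k)$ a \emph{declaration}.
\end{defi}

\begin{defi}[Weak actions]\label{def:weak}
The weak action $\war{\tau}_w$ is $\to^*_w$. For any other label $\mu$
without a declaration, $\war{\mu}_w$ is a sequence of actions of total
weight $w$ whose only label other than $\tau$ is a single $\mu$. When
$\mu=\com(\uu,a,b,\pp)$ we also allow, in place of $\mu$, one $(\uu,a?b)$
and one $(a!b,\pp)$, in either order and with any $\tau$-actions between
them. Finally, $\cC\war{(b:k)\mu}_w\cC'$ means
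$(\cC,b{:}k)\war{\mu}_w\cC'$.
\end{defi}

The label $\com(\uu,a,b,\pp)$ is new. It stands for the observer $\uu$
sending $b$ to the observer $\pp$ along $a$. The alternatives in its weak
form arise because each of the two might communicate with the system
instead. We call the labels not involving $\com$ \emph{original}.

\begin{defi}[Bisimulation preorders]
The family $\bis{n}$ is the largest bisimulation for all labels. The family
$\awgt{n}$ of \cite[Definition 4.16]{Hen11} is the largest bisimulation for
the original labels in which each observer has equal funds in any two
related configurations.\footnote{It does not matter whether
$\ext(\uu,k,\pp)$ is given weight $k$ or $0$. An answer contains exactly
one action with this label, so the weight cancels.}
\end{defi}

In \cite{Hen11}, reductions, inputs and outputs are generated by inference
rules. These give the same relations as above, up to structural
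equivalence. Indeed, the private names and the threads other than
$[\stp]_\oo$ are unchanged by the structural axioms, and determine a system
up to those axioms. A derivation starts either from one axiom, which is a
step listed above, or from an input axiom and an output axiom joined by the
communication rule. The opening rule moves a transmitted private name into
the environment, and the communication rule restricts it again. All other
rules carry the remaining threads and restrictions along unchanged.
Conversely, each listed step is derived by taking the axioms for the threads
concerned and applying these rules along the syntax tree.

All our relations are invariant under permutations of names. We use this to
keep fresh names apart.

\section{Contextual characterisation}\label{sec:cxt}

\subsection{Behavioural preorders}
We write $\cC\Downarrow a!$ if $\cC\to^*\cC'$ for some $\cC'$ which has an
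output action on $a$, and define $\cC\Downarrow a?$ in the same way using
input actions. These are the \emph{barbs} of $\cC$.

\begin{defi}[The contextual preorder]
The family $\cxt{n}$ is the largest family $\mathcal R^n$ with the
following three properties.
\begin{enumerate}[(i)]
\item It is \emph{$\ownO$-contextual}: each $\mathcal R^n$ is preserved by
adding to both sides a fresh public name $b{:}k$, or a thread $[P]_\oo$
with $\oo\in\ownO$ whose free names are public.
\item It is \emph{cost improving}: it is a bisimulation for the label
$\tau$.
\item It \emph{preserves observations}: related configurations have the
same barbs.
\end{enumerate}
\end{defi}

By induction on their length, sequences of reductions also have answers in
a cost improving family, with the same rule for the credit.

In \cite[Definition 4.6]{Hen11} the partner in a barb may be any owner. The
two definitions clearly agree if all owners are observers. They also agree
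if some observer has unlimited funds, since that observer can replace any
other partner.

The published theorem states that $\cxt{n}$ and $\awgt{n}$ coincide. Each
of the first two counterexamples has an observer with unlimited funds, and
so applies with either definition of barbs.

\begin{exa}[Problem with prices]\label{ex:prices}
Let $\ownO=\{\ee\}$. Let $\Gamma$ give all owners unlimited funds and have
one public name $a$, of price $0$. For an owner $\oo\ne\ee$ put
\[
  \cC_k=\Gamma\with\new{r{:}k}[\out ar]_\oo .
\]
The $\ext$ actions change nothing. The only other original action of
$\cC_k$ is $((r)a!r,\ee)$, which has weight $0$ and leaves no threads.
Hence $\cC_0\awgt{0}\cC_1$.

Now add the thread $[a?(x).(x!\mid x?)]_\ee$ to both sides. On the right
there is a computation of weight $1$, while on the left every computation
has weight $0$. So $\cC_0\cxt{0}\cC_1$ fails.

This also refutes the external case, \cite[Theorem 4.13]{Hen11}. The gap is
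in the proof of Theorem~4.22 there, where a single transfer of funds models
the use of a channel on both sides.
\end{exa}

\begin{exa}[Problem with funds]\label{ex:funds}
Let $\ownO=\{\oo,\qq\}$. Let $\Gamma_j$ have no public names, give $\oo$
the funds $j$, and give all other owners unlimited funds. Put
\[
  \cC_j=\Gamma_j\with\new{r{:}1}([r!]_\qq\mid[r?]_\oo),\qquad
  \cD_j=\Gamma_{j+1}\with\new{r{:}1}0 .
\]
The identity together with the pairs $(\cC_j,\cD_j)$, taken at every
credit, is a bisimulation for all labels. Indeed, the only reduction of
$\cC_j$ is $\cC_j\to_1\cD_j$, which $\cD_j$ answers by standing still. Its
other actions are $\ext$ actions leading to some $\cC_i$, and the same label
takes $\cD_j$ to $\cD_i$. Finally, $\cC_j$ answers an action of $\cD_j$ by
reducing to $\cD_j$ and performing that action.

Theorem~\ref{thm:sound} below therefore gives $\cC_0\cxt{0}\cD_0$. But the
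funds of $\oo$ differ, so $\cC_0\awgt{n}\cD_0$ fails for every $n$. The gap
is in \cite[Proposition 4.10]{Hen11}, whose proof overlooks that a
reduction of the system can pay an observer.
\end{exa}

\begin{exa}[Problem with barbs]\label{ex:barbs}
Let $\ownO=\{\ee\}$, $\Gamma(\ee)=0$, $\Gamma(\oo)=\infty$, and let $a$ be
the only public name, with price $1$. The only action of
$\Gamma\with[a?]_\oo$ or of $\Gamma\with 0$ is $\ext(\ee,0,\ee)$, so both
bisimulation preorders relate them. With the published definition only the
first has the barb $a?$, because $\oo$ could pay for $a$.
\end{exa}

\begin{thm}[Full abstraction]\label{thm:fa}
For every set $\ownO$ of observers and every $n\in\mathbb N$, we have
$\cC\cxt{n}\cD$ if and only if $\cC\bis{n}\cD$.
\end{thm}

The two implications are Theorems~\ref{thm:sound} and~\ref{thm:complete}.

\subsection{Full abstraction}

\begin{defi}[Contexts]
A \emph{context} for a finite set $A$ of names is a triple $E=(\Theta,H,K)$
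where
\begin{itemize}
\item $\Theta$ is a finite set of priced names, disjoint from $A$;
\item $H\subseteq A\cup\Theta$ is a set of \emph{hidden} names;
\item $K$ is a finite multiset of threads owned by observers, with free
names in $A\cup\Theta$.
\end{itemize}
For $\cC=\Gamma\with M$ with $\dom\Gamma=A$ we put
\[
  \cC\|E\;=\;\bigl((\Gamma,\Theta)\setminus H\bigr)\with\new{H}(M\mid K),
\]
each hidden name being restricted at the price it has in $\Gamma,\Theta$.
\end{defi}

The names in $\Theta$ are those which the system does not know. The prices
of the names in $A$ come from $\cC$, so one context can serve for two
configurations with different prices.

A context has \emph{moves} $E\ar{\mu}E'$, labelled by the action which they
demand of the configuration. Moves involve no payment.
\begin{center}
\begin{tabular}{lll}
label & threads fired in $K$ & condition\\ \hline
$(\uu,a?b)$ & $[\out ab.P]_\uu$ & $a,b\in A$\\
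$(a!b,\pp)$ & $[a?(x).Q]_\pp$ with $b$ & $a,b\in A$\\
$((b)a!b,\pp)$ & $[a?(x).Q]_\pp$ with $b$ & $a\in A$; $b$ is fresh and joins $H$\\
$\ext(\uu,k,\pp)$ & $[\out ab.P]_\uu$, and $[a?(x).Q]_\pp$ with $b$ & $a{:}k\in\Theta$\\
$\com(\uu,a,b,\pp)$ & $[\out ab.P]_\uu$, and $[a?(x).Q]_\pp$ with $b$ & $a,b\in A$
\end{tabular}
\end{center}
If $b{:}k\in\Theta$, let $E-b$ be the context for $A\cup\{b\}$ obtained by
deleting $b$ from $\Theta$. We let $E\ar{(b:k)\mu}E'$ mean
$(E-b)\ar{\mu}E'$. Note that
\begin{equation}\label{eq:shift}
  \cC\|E=(\cC,b{:}k)\|(E-b).
\end{equation}

\begin{lem}[Interaction]\label{lem:int}
The reductions of $\cC\|E$ are exactly the following:
\begin{enumerate}[(a)]
\item $\cC\|E\to_0\cC\|E'$, where $E'$ results from a housekeeping step in
$K$, any name so created being added to $\Theta$ and to $H$;
\item $\cC\|E\to_w\cC'\|E$, where $\cC\ar{\tau}_w\cC'$;
\item $\cC\|E\to_w\cC'\|E'$, where $\cC\ar{\mu}_w\cC'$ and $E\ar{\mu}E'$.
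\end{enumerate}
Moreover, if $\cC\war{\mu}_w\cC'$ and $E\ar{\mu}E'$, then
$\cC\|E\to^*_w\cC'\|E'$ by a computation which fires the same threads of
$K$ as the move does.
\end{lem}

\begin{proof}
Write $\cC=\Gamma\with\new{\Phi}\Pi$ with $\Phi$ fresh for $E$. The flat
form of $\cC\|E$ has private names $H\cup\Phi$ and threads $\Pi\mid K$.
Housekeeping in $K$ gives (a), and steps within $\Pi$ give (b). There
remain the communications, of a name $b$ along a channel $a$, in which $K$
takes part.
\begin{itemize}
\item $K$ sends to $\Pi$. Both know $a$, so $a\in A$. The label is
$(\uu,a?b)$, with a declaration if $b\in\Theta$.
\item $\Pi$ sends to $K$. Again $a\in A$. The label is $(a!b,\pp)$ if
$b\in A$, and $((b)a!b,\pp)$ if $b\in\Phi$. In the latter case $b$ stays
restricted in the composite, now as a member of $H$.
\item $K$ sends to $K$. If $a{:}k\in\Theta$, the label is
$\ext(\uu,k,\pp)$. If $a\in A$, it is $\com(\uu,a,b,\pp)$, with a
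declaration if $b\in\Theta$.
\end{itemize}
In each case the action and the move together fire the two communicating
threads, and the action makes exactly the payment which the communication
requires. By \eqref{eq:shift}, a declaration does not alter the composite.
So these communications are exactly the steps (c).

For the last claim, use \eqref{eq:shift} to remove any declaration, and
apply (b) or (c) to each step of the weak action. This covers the
alternative forms of a weak $\com$ action too. The two threads of a move
$\com(\uu,a,b,\pp)$ can be fired one at a time, in either order, by moves
$(\uu,a?b)$ and $(a!b,\pp)$, and the result is the same $E'$.
\end{proof}

\begin{thm}[Soundness]\label{thm:sound}
If $\cC\bis{n}\cD$ then $\cC\cxt{n}\cD$.
\end{thm}

\begin{proof}
Let
\[
  \mathcal U^n=\{(\cC\|E,\ \cD\|E)\mid \cC\bis{n}\cD,\
  E\text{ a context for their public names}\}.
\]
The empty context shows that $\mathcal U^n$ contains $\bis{n}$. We check
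the three defining properties of $\cxt{n}$.

\emph{Contextuality.} Rename the hidden names away from the name or thread
to be added. Then put the name in $\Theta$, or the thread in $K$.

\emph{Cost improvement.} Apply Lemma~\ref{lem:int} to a reduction of
$\cC\|E$ of weight $v$. A step (a) is copied by $\cD\|E$. In cases (b) and
(c) the reduction leads to $\cC'\|E'$, where $\cC\ar{\mu}_v\cC'$, and
$E'=E$ if $\mu=\tau$. Choose an answer $\cD\war{\mu}_w\cD'$ with
$\cC'\bis{n+v-w}\cD'$. The lemma gives $\cD\|E\to^*_w\cD'\|E'$, and the
resulting pair lies in $\mathcal U^{n+v-w}$. Note that this computation
fires the same threads of $K$ as the reduction which it answers.

\emph{Observations.} By cost improvement it suffices to treat a barb which
$\cC\|E$ shows without reducing. Add to $K$ a thread $J$ able to take part
in the corresponding communication, namely $[a?]_\pp$ for a barb $a!$, or
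$[a!]_\uu$ for a barb $a?$. The left side now has a reduction which fires
$J$. By the previous paragraph, the right side has a computation which
fires $J$. The steps before that firing form a computation of $\cD\|E$, and
the firing shows that the configuration they reach has the barb.
\end{proof}

For the converse we use contexts which do nothing except supply their
hidden names.

\begin{defi}[Directories]
A \emph{server} for $h$ on $z$ is a thread $[\rec\out zh.X]_\oo$ with
$\oo\in\ownO$, or its unfolding $[\out zh.\rec\out zh.X]_\oo$. A context
$(\Theta,H,K)$ for $A$ is a \emph{directory} if
$H=\{h_1,\dots,h_m\}\subseteq A$ and $K$ consists of one server for each
$h_i$ on $z_i$, where $z_1,\dots,z_m$ are distinct names of price $0$ in
$\Theta$. We write $E\sim F$ if $E$ and $F$ are directories which differ
only in which servers are unfolded.
\end{defi}

\begin{thm}[Completeness]\label{thm:complete}
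If $\cC\cxt{n}\cD$ then $\cC\bis{n}\cD$.
\end{thm}

\begin{proof}
Let
\[
  \mathcal S^n=\{(\cC,\cD)\mid \cC\|E\cxt{n}\cD\|F
  \text{ for some }E\sim F\}.
\]
The empty directory shows that $\mathcal S^n$ contains $\cxt{n}$, so it
suffices to prove that this family is a bisimulation for all labels.

Suppose that $E\sim F$ witness $\cC\rel Sn\cD$, and let
$\cC\ar{\mu}_v\cC'$. By renaming $\Theta$ we may assume that it contains no
name occurring in $\mu$. If $\mu=(b{:}k)\mu'$, then contextuality gives
$(\cC,b{:}k)\rel Sn(\cD,b{:}k)$, and an answer to $\mu'$ for this pair is by
definition an answer to $\mu$. So assume that $\mu$ has no declaration. Let
$A$ be the set of public names of $\cC$ and $\cD$.

\emph{The test.} Add to $\Theta$ fresh names $f$ and $z$ of price $0$ and,
if $\mu=\ext(\uu,k,\pp)$, a fresh name $c$ of price $k$. Associate with
$\mu$ the following \emph{probes}.
\begin{center}
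\begin{tabular}{ll}
$\mu$ & probes\\ \hline
$\tau$ & none\\
$(\uu,a?b)$ & $[\out ab.f?]_\uu$\\
$(a!b,\pp)$ & $[a?(y).\,\ite{y=b}{f?}{\stp}]_\pp$\\
$((b)a!b,\pp)$ & $[a?(y).\,\ite{y\in A}{\stp}{f?.\,\rec\out zy.X}]_\pp$\\
$\ext(\uu,k,\pp)$ & those for $(\uu,c?c)$ and $(c!c,\pp)$\\
$\com(\uu,a,b,\pp)$ & those for $(\uu,a?b)$ and $(a!b,\pp)$
\end{tabular}
\end{center}
Here $y\in A$ stands for a finite nest of conditionals. A probe may mention
hidden names, so we make it fetch them first, and we also give it a
\emph{token} $[f!]_\oo$. That is, for each probe $[P]_\oo$ we add to both
$E$ and $F$ the threads
\[
  [f!]_\oo\;\mid\;
  [z_1?(x_1).\cdots.z_m?(x_m).\,P\{x_1/h_1,\dots,x_m/h_m\}]_\oo .
\]
Call the resulting contexts $E^+$ and $F^+$. No hidden name is free in the
added threads, so contextuality gives $\cC\|E^+\cxt{n}\cD\|F^+$.

\emph{The computation on the left.} Let the probes fetch the hidden names,
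let $\cC$ perform the given action with them, and let them pass their
conditionals and consume the tokens. This is a computation
$\cC\|E^+\to^*_v\cC'\|E'$, where $E'$ is again a directory. It has the
enlarged $\Theta$ and the old servers. If $\mu=((b)a!b,\pp)$, it also hides
$b$ and serves it on $z$. Cost improvement yields
\begin{equation}\label{eq:answer}
  \cD\|F^+\to^*_w\cG\qquad\text{with}\qquad\cC'\|E'\cxt{n+v-w}\cG .
\end{equation}

\emph{The computation on the right.} No thread of $\cC'\|E'$ mentions $f$,
so $\cG$ does not have the barb $f!$. A surviving token would give this
barb, since $f$ is public and has price $0$. Hence every token has been
consumed. So every probe has fetched the hidden names, fired its prefix on
$a$ or $c$, and gone on to fire its $f?$.

Decompose the computation in \eqref{eq:answer} by Lemma~\ref{lem:int}. The
context never sends a name of $\Theta$ along a channel known to the system,
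so the names of $\Theta$ stay in $\Theta$. The communications on $f$ and on
the $z_i$ therefore correspond to $\ext$ actions of amount $0$. These
change nothing and weigh nothing, and we discard them. What remains is a
sequence of actions from $\cD$ to some $\cD'$, of weight $w$. Its labels
other than $\tau$ come from the prefixes on $a$ or $c$, each fired once.
\begin{itemize}
\item If $\mu=\tau$, there are no such labels.
\item If there is one probe, its partner is the system. For an input probe
the conditional shows that the name received was $b$, or, when
$\mu=((b)a!b,\pp)$, a private name, which we $\alpha$-convert to $b$. So
the label is $\mu$.
\item If $\mu=\ext(\uu,k,\pp)$, the two probes communicate with each other,
because $c\in\Theta$. The label is again $\mu$.
\item If $\mu=\com(\uu,a,b,\pp)$, either the probes communicate with each
other, which gives $\mu$, or each communicates with the system, which gives
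$(\uu,a?b)$ and $(a!b,\pp)$ in some order.
\end{itemize}
In every case $\cD\war{\mu}_w\cD'$. The probes and tokens have left behind
the same threads as on the left, up to the unfolding of servers. Hence
$\cG=\cD'\|F'$ with $E'\sim F'$, and \eqref{eq:answer} says that
$\cC'\rel S{n+v-w}\cD'$.
\end{proof}

\subsection{The original actions, revisited}
We end with two situations in which the $\com$ actions are not needed. The
proof of Theorem~\ref{thm:sound} uses them only to answer a communication
within $K$ along a name in $A$. That proof therefore applies to any
bisimulation for the original labels which is closed under permutations of
names, provided such a communication can be answered by a computation
firing the same two threads.

Call $(\cC',\cD')$ a \emph{descendant} of $(\cC,\cD)$ if $\cC'$ and $\cD'$
are reached from $\cC$ and $\cD$ by weak actions with the same sequence of
original labels. The pair $(\cC,\cD)$ is \emph{regular} if in each of its
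descendants
\begin{enumerate}[(1)]
\item every public name has the same price on both sides;
\item no reduction of either side changes the funds of an observer.
\end{enumerate}
These are the assumptions made tacitly at the two gaps noted in
Examples~\ref{ex:prices} and~\ref{ex:funds}. They hold, for instance, if
the public prices agree, all names that can be extruded have price $0$, and
the observers own no threads in the two systems.

\begin{cor}[The published characterisation]\label{cor:regular}
For regular pairs, $\cC\cxt{n}\cD$ if and only if $\cC\awgt{n}\cD$.
\end{cor}

\begin{proof}
Descendants of regular pairs are regular. So the regular pairs in
$\bis{n}$ form a bisimulation for the original labels, as do those in
$\awgt{n}$.

Take a regular pair in $\bis{n}$. An observer $\oo$ has funds at least $k$
exactly when the action $\ext(\oo,k,\oo)$ is possible, and by (2) exactly
when it is weakly possible. Hence $\oo$ has equal funds on the two sides.
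With Theorem~\ref{thm:complete}, this proves the forward implication.

For the converse, apply the proof of Theorem~\ref{thm:sound} to the regular
pairs in $\awgt{n}$. By (1), a communication within $K$ from $\uu$ to $\pp$
along $a\in A$ has the same price $k$ on both sides. On either side it
affects the configuration just as $\ext(\uu,k,\pp)$ does. So take the
answer to that action, and fire the two threads at its $\ext$ step.
\end{proof}

\begin{cor}[Full abstraction, external case]\label{cor:external}
Let $\ownO=\{\ee\}$, and consider only configurations in which $\ee$ has
unlimited funds. Then $\cxt{n}$ is the largest bisimulation for the
original labels in which every related pair $(\Gamma\with M,\Delta\with N)$
satisfies $\Gamma(a)\ge\Delta(a)$ for all public names $a$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:fa}, the family $\cxt{n}$ is a bisimulation for all
labels. Suppose that a pair related at credit $n$ has
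$\Gamma(a)<\Delta(a)$. The left side can perform $\com(\ee,a,a,\ee)$ any
number of times, each with weight $\Gamma(a)$. Every answer includes a
payment for $a$, and so weighs at least $\Delta(a)$. After $n+1$ rounds the
credit would be negative. Hence $\cxt{n}$ satisfies the inequality.

Conversely, let $\mathcal R^n$ be the largest family described. It is
increasing in $n$, because $\bigcup_{m\le n}\mathcal R^m$ is another such
family. In the proof of Theorem~\ref{thm:sound}, answer a communication
within $K$ along $a\in A$, on either side, by the same communication on the
other. This leaves $\cC$ and $\cD$ unchanged and adds
$\Gamma(a)-\Delta(a)\ge0$ to the credit, so they remain related.
\end{proof}

\section{Conclusion}

Amortised bisimulation characterises the contextual preorder of \picost{}
once it accounts for the observers' own use of shared channels. That it is
preserved by new names and by observers' threads is here a consequence of
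full abstraction, and is not needed in the proof. We have not characterised
the preorder given by the published barbs in the cases, such as
Example~\ref{ex:barbs}, where they differ from ours.

\medskip
\noindent\emph{Related work:}
The calculus, the contextual preorder and the original actions are due to
Hennessy \cite{Hen11}, following work with Gaur \cite{HG09}. We know of no
earlier correction of the theorem, and of no other proof. Amortised
bisimulations come from Kiehn and Arun-Kumar \cite{KA05}, and this style of
contextual relation from Honda and Yoshida \cite{HY95}. Francalanza,
de~Vries and Hennessy \cite{FVH14} prove full abstraction for a different
costed picalculus, in which allocation is charged and communication is free.

Our proof combines known devices. The disappearing barb and the test
$y\in A$ are taken from \cite{Hen11}, which follows the method of
\cite{HR04,Hen07}. Closing a relation under contexts consisting of
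restrictions and one parallel component is standard; see
\cite{SW01,ABF18}. So is building extruded names into the candidate
relation for completeness \cite{SW01}. In particular Horne \cite{Hor18}
publishes messages through replicated outputs, much as our directories do.
The weak $\com$ action resembles the input clause of asynchronous
bisimulation \cite{ACS98}, in that an answer need not carry the label of the
challenge. What we add are the counterexamples, the $\com$ action with the
characterisations it gives, and the derivation of both implications from
Lemma~\ref{lem:int}.

\end{document}
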